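\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb R}
\def\ep{\epsilon}
\def\pa{\partial}
\def\nb{\nabla}
\def\ka{\kappa}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\BB{\mathbf B}
\def\JJ{\mathbf J}
\def\re{\operatorname{Re}}
\def\pol{\mathrm{pol}}
\def\tor{\mathrm{tor}}

\begin{document}

\title{Existence of stable barotropic magnetic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A barotropic magnetic star is a steady, self-gravitating, perfectly conducting gas whose pressure depends only on its density. Reisenegger conjectured that every such star is unstable. We disprove this by constructing static and slowly rotating stars that are linearly stable against all three-dimensional perturbations. Their magnetic fields are smooth and extend into the vacuum with a nonzero dipole moment. For any $\frac43<\gamma<2$, the pressure may be $\rho^\gamma+\rho^j$ with $j$ large, or it may be taken uniformly as close to $\rho^\gamma$ as we please.
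\end{abstract}
\maketitle

\section{Introduction}

The magnetic fields of many stars last far longer than an Alfv\'en wave takes to cross the star, so they must be close to stable equilibria. Magnetic equilibria of a barotropic gas have been constructed rigorously in \cite{FLS} and \cite{JSW}, and numerically by many authors. It is widely believed, however, that no equilibrium of this model is stable. The purpose of this paper is to show that stable ones exist.

The model is the Euler--Poisson system coupled to ideal MHD:
\begin{gather}
\pa_t\rho+\nb\cdot(\rho v)=0,\label{m1}\\
\rho(\pa_t+v\cdot\nb)v+\nb p=\rho\nb U+\JJ\times\BB,\qquad \JJ=\nb\times\BB,\\
\pa_t\BB=\nb\times(v\times\BB),\\
\nb\cdot\BB=0,\qquad U=\N\rho:=G|x|^{-1}*\rho.\label{m4}
\end{gather}
The first three equations hold in the star $\{\rho>0\}$ and the last two in $\R^3$. Outside the star there is no current, and $\BB$ vanishes at infinity.

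The gas is \emph{barotropic}: one law $p=p(\rho)$ governs both the equilibrium and its perturbations. We always assume that
\begin{equation}\label{eos}
p\in C^\infty(0,\infty),\quad p(0+)=0,\quad \rho p'>\tfrac43p>0,\quad \lim_{\rho\to0}\rho^{1-\gamma}p'(\rho)\in(0,\infty)
\end{equation}
for some $\frac43<\gamma<2$. The enthalpy is $h(\rho)=\int_0^\rho p'(s)s^{-1}ds$. Each central enthalpy determines a spherical non-magnetic star, which has finite radius \cite{RR}.

We consider axisymmetric steady states with $v=\omega re_\phi$, where $(r,\phi,z)$ are cylindrical coordinates. A \emph{perturbation} consists of a smooth displacement $\xi$ and a potential $\mathbf A\in L^6(\R^3)$ that equals $\xi\times\BB$ in the star and has $\nb\times\mathbf A\in L^2(\R^3)$. No symmetry or boundary condition is imposed on $\xi$. With $\delta\rho=-\nb\cdot(\rho\xi)$ and $\delta\BB=\nb\times\mathbf A$, the potential energy of the perturbation is
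\begin{equation}\label{energy}
\E(\xi)=\int\big(h'(\rho)\,\delta\rho-\N\delta\rho\big)\delta\rho+\int_{\R^3}|\delta\BB|^2+\int\Big(\JJ\cdot(\xi\times\delta\BB)+\frac{\delta\rho}{\rho}\,\xi\cdot(\JJ\times\BB)\Big).
\end{equation}
In the rotating frame, the linearized equations conserve $\int\rho|\pa_t\xi|^2+\E(\xi)$; see \cite{BFKK,FR}. The center of mass moves freely, and we keep it at the origin by requiring $\int\rho\xi=0$. The star is called \emph{stable} if $\E\ge0$ on all such perturbations. This is the classical energy principle. Our main result is the following.

\begin{theorem}\label{main}
Fix $\frac43<\gamma<2$ and let
\begin{equation}\label{examples}
p_j(\rho)=\rho^\gamma+\rho^{\,j}\qquad\text{or}\qquad p_j(\rho)=\rho^\gamma+\bar p\,\chi(j(\rho-1)).
\end{equation}
Here $0<\bar p<\frac34\gamma-1$, and $\chi$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ in between. Let $\rho_j$ be the spherical star with a fixed central enthalpy greater than $\gamma/(\gamma-1)$.

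For every sufficiently large $j$ there exist $\bar\ep,c_0>0$ such that, for all $0<\ep<\bar\ep$ and $|\omega|\le c_0\ep$, the system \eqref{m1}--\eqref{m4} with $p=p_j$ has an axisymmetric steady solution with the following properties.

$\bullet$ $\rho\in C^1_c(\R^3)$ has the same mass as $\rho_j$ and tends to $\rho_j$ as $\ep\to0$.

$\bullet$ $\BB\in C^\infty(\R^3)$ has size comparable to $\ep$, nonzero helicity and nonzero dipole moment. Its current is supported in the interior of the star.

$\bullet$ The star is stable. In fact, there is a constant $c>0$, depending on the star, such that every perturbation with $\int\rho\xi=0$ satisfies
\begin{equation}\label{coercive}
\E(\xi)\ge c\Big(\int h'(\rho)\,\delta\rho^2+\int_{\R^3}|\delta\BB|^2\Big).
\end{equation}
If $\omega=0$, a suitable rigid rotation, which does not change $\E$, must first be subtracted from the perturbation.

The same conclusions hold for any sequence of laws $p_j$ satisfying \eqref{eos} and spherical stars $\rho_j$ with the following property, for some radii $0<R_0<R_1<R_2$.
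\begin{itemize}
\item[(H)] The $\rho_j$ are uniformly Lipschitz on $(R_0,R_2)$ and converge in $C^\infty_{\rm loc}$ on $(R_0,R_1)\cup(R_1,R_2)$ to a positive function $\rho_\infty$, with $\rho_\infty'=0$ on $(R_0,R_1)$ and $\rho_\infty'<0$ on $(R_1,R_2)$.
\end{itemize}
\end{theorem}

By conservation of energy, \eqref{coercive} bounds the perturbations of velocity, density and magnetic field for all time, modulo rotations if $\omega=0$. Condition (H) says that the gas is very stiff in some range of pressures, which may be arbitrarily short. Since $\bar p$ can be arbitrarily small, the polytropic law $\rho^\gamma$ is a uniform limit of laws that admit stable magnetic stars. We do not decide whether the exact polytrope admits one. Nor do we address nonlinear or resistive stability.

The current has two parts. The first flows in a thin ring in the stiff layer. The tension of a toroidal field inside the ring balances the hoop force of the current, and we prove that in a uniform gas this ring is stable up to rigid motions. In a star the ring is buoyant and, by itself, would float away. The second part is a weak current on a shell of field lines that surrounds the ring and reaches into the softer gas above it. The extra weight carried by these lines holds the ring in place.

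Purely toroidal and purely poloidal stellar fields were shown to be unstable by Tayler \cite{T}, Markey and Tayler \cite{MT} and Wright \cite{W}. Braithwaite and Spruit \cite{BS} found stable mixed fields numerically in stars with a stabilizing entropy gradient. Reisenegger \cite{R} then conjectured that ``stable equilibria occur only in stably stratified stars, and not in barotropic ones.'' The numerical searches of Lander and Jones \cite{LJ} and Mitchell et al.\ \cite{Mi} supported the conjecture, and recent simulations avoid a barotropic law for this reason \cite{Li}. On the mathematical side, Federbush, Luo and Smoller \cite{FLS} constructed static barotropic magnetic stars, and Jang, Strauss and Wu \cite{JSW} constructed slowly rotating ones. Both papers treat poloidal fields and do not study stability. We know of no earlier example, rigorous or numerical, of a stable magnetic equilibrium in a static barotropic star.

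Several of our ingredients are classical. The balance of a thin current ring in an ambient gas was derived by Shafranov \cite{S}, and thicker pressure-confined tori appear in the relaxation experiments \cite{B,SCB}. Our construction of the ring is modeled on Fraenkel's construction of thin vortex rings \cite{Fr}, and we couple it to the star by the implicit function theorem, as in \cite{JSW}. For the straight cylinder we use Newcomb's integration by parts \cite{N}. The stabilizing effect of compression on closed field lines goes back to \cite{BFKK}. What is new is the stability of the smooth ring at all wave numbers, with no wall and no applied field, and the way the ring is anchored in the star.

In Section 2 we describe the equilibrium, state the main lemmas and deduce the theorem from them. The ring is constructed in Section 3. Its stability is proved in Section 4 for short waves and internal motions, and in Section 5 for long waves. Section 6 treats the shell.

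\section{Setup and outline}

We begin with the gas. Let $\varrho=h^{-1}$, extended by zero to negative arguments. By \eqref{eos}, $\varrho\in C^1(\R)$. A spherical star has the form $\varrho(V)$, where $V$ is radial and $\Delta V=-4\pi G\varrho(V)$.

The examples \eqref{examples} satisfy \eqref{eos}, and we claim that they satisfy (H). Put $V_*=\gamma/(\gamma-1)$. The functions $\varrho_j$ are uniformly Lipschitz on bounded sets, because $\varrho_j'\le\varrho_j^{2-\gamma}/\gamma$, and they converge. On $(0,V_*)$ the convergence is locally smooth and the limit is $(V/V_*)^{1/(\gamma-1)}$. In terms of $w=\rho^{j-1}$ or $w=j(\rho-1)$, the enthalpy converges locally smoothly to $V_*+w$ or $V_*+\bar p\chi(w)$ respectively. Hence $\varrho_j\to1$ in $C^\infty_{\rm loc}$ on an open interval with left endpoint $V_*$. The radial solutions $V_j$ converge to a strictly decreasing limit, which equals $V_*$ at some radius $R_1$. This gives (H). From now on we assume only \eqref{eos} and (H).

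Write
$$\|\sigma\|_*^2=\int h'(\rho)\sigma^2,\qquad H(\sigma)=\|\sigma\|_*^2-\int\sigma\,\N\sigma.$$
The following fact is classical (see \cite{LZ} and its references). We include the short proof.

\begin{lemma}\label{gas}
Fix $j$. If $\rho=\varrho(V)$ with $V$ uniformly close to $V_j$, then $H(\sigma)\ge c\|\sigma\|_*^2$ whenever $\int\sigma=0$ and $\int x\sigma=0$.
\end{lemma}

\begin{proof}
Put $\sigma=\varrho'(V)^{1/2}g$. Then $H$ is the form of the identity minus a compact operator on $g\in L^2$. The operator and the constraints depend continuously on $V$. So it suffices to prove that $H(\sigma)>0$ for $\sigma\ne0$ when $V=V_j$.

On spherical harmonics of degree $l$, the radial kernel of $\N$ is
$$\frac{4\pi G}{2l+1}\,\frac{\min(t,t')^l}{\max(t,t')^{l+1}},$$
which is positive and strictly decreasing in $l$. In degree one, $\pa_i\rho_j$ is a null vector whose radial factor has one sign. By the Perron--Frobenius theorem, the top eigenvalue of the compact operator is therefore $1$ in degree one, and it is attained only on these vectors. They are excluded by $\int x\sigma=0$. In higher degrees the top eigenvalue is less than $1$.

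In degree zero, write $\sigma=-\nb\cdot(\rho w(|x|)x)$. If $\sigma$ is smooth and supported inside the star, then the hydrostatic equation and integration by parts give
$$H(\sigma)=\int(\rho p'-\tfrac43p)\,(\nb\cdot(wx))^2+\tfrac43p\,|x|^2w'^2.$$
By density and Fatou's lemma, the right side is a lower bound in general. It vanishes only if $w=0$.
\end{proof}

Next we describe the field. We take $\BB=\ep B$, where
$$B=B_\pol+B_\tor=\nb\psi\times\nb\phi+F(\psi)\nb\phi,$$
and $\psi(r,z)$ vanishes on the axis and at infinity and solves the Grad--Shafranov equation
\begin{equation}\label{GS}
-r^2\nb\cdot(r^{-2}\nb\psi)=FF'(\psi)+\rho r^2M'(\psi).
\end{equation}
Then
\begin{equation}\label{J}
J:=\nb\times B=F'B+\rho M'\,re_\phi,\qquad J\times B=\rho\nb M(\psi).
\end{equation}
The continuity and induction equations hold automatically for $v=\omega re_\phi$. So we have a steady state provided that $\rho=\varrho(V)$ and
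\begin{equation}\label{Bern}
V=\N\rho+\tfrac12\omega^2r^2+\ep^2M(\psi)+\text{constant}
\end{equation}
in a ball containing the star.

Let $d_0>0$ be small. Choose the units so that $R_1=1+d_0$ and $\rho_\infty=1$ on $(R_0,R_1)$. Let $\C$ be the circle $\{r=1,\,z=0\}$, let $d$ be the distance to $\C$, and let $\K=\{d\le3d_0\}$. For large $j$ we have $\frac34\le\rho_j\le\frac54$ where $||x|-1|\le4d_0$. A current $2\pi$ along $\C$ has the flux function
$$\psi_*=\frac r2\int_0^{2\pi}\frac{\cos\phi\,d\phi}{(1+|x|^2-2r\cos\phi)^{1/2}}=\sum_{l\text{ odd}}\frac{c_l\,r^{l+1}}{(1+|x|^2)^{l+1/2}},\qquad c_l>0.$$
Thus $z\pa_z\psi_*<0$ for $rz\ne0$, and $\psi_*$ increases with $r$ on each sphere about the origin. Near $\C$ we have $\psi_*=-\log d+\text{constant}+O(d\log d)$, and this expansion may be differentiated.

Let $t_*$ be the value of $\psi_*$ on the circle $\{r=R_1,\,z=0\}$, where $\pa_r\psi_*<0$. By the maximum principle, $\psi_*<t_*$ on the rest of $\{|x|\ge R_1\}$. We fix $t_1<t_2<t_*$ so close to $t_*$ that
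$$\pa_r\psi_*<0\ \text{ on }\{\psi_*\ge t_1,\ |x|\ge R_1\},\qquad\{t_1\le\psi_*\le t_2\}\subset\{\tfrac23d_0<d<2d_0\}.$$
Let $\ell$ be a smooth function that is zero below $t_1$, is constant above $t_2$, and has $\ell'>0$ in between. The matrix $\int\pa_i\rho_\infty\,\pa_k\ell(\psi_*)$ is diagonal, with the entries
\begin{equation}\label{entries}
\frac12\int\frac{\rho_\infty'}{|x|}\,\ell'(\psi_*)\,r\pa_r\psi_*>0\quad\text{(twice)},\qquad\int\frac{\rho_\infty'}{|x|}\,\ell'(\psi_*)\,z\pa_z\psi_*>0.
\end{equation}

For the profile of the ring, let $\Phi(t)=c_1e^{-c_2/t}$ for $t>0$, let $\Phi(t)=0$ for $t\le0$, and put $f=\Phi'$. A radial solution of $-\Delta\Psi_0=f(\Psi_0)$ in $\R^2$ with $\Psi_0(0)>0$ decreases and reaches zero. By scaling we choose $c_1,c_2>0$ and $\Psi_0$ so that $\Psi_0(y)=-\log|y|$ for $|y|\ge1$. Given small $a,\eta>0$, we set $L=\log(1/a)$ and
\begin{equation}\label{FM}
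\begin{gathered}
F(\psi)=a^{-1}\sqrt{2\Lambda\Phi(\psi-\mu)},\qquad M=M_T+\eta\ell,\\
M_T(\psi)=-(\Lambda-1)a^{-2}\Phi(\psi-\mu).
\end{gathered}
\end{equation}
These functions are smooth. The constants $\mu$ and $\Lambda$ are unknowns.

\emph{The parameters are chosen in the following order.} First $a$ is small. Then $\eta$ is small depending on $a$, and then $j$ is large depending on $a$ and $\eta$. In the next three lemmas, $\rho$ is any smooth axisymmetric density, even in $z$, that is close enough to $\rho_j$ in $C^{10}(\K)$. By (H), $\nb\rho$ is uniformly bounded on $\K$, and
$$\nu:=\|\rho-1\|_{C^{10}(\{d\le d_0/2\})}$$
is as small as we like in terms of $a$ and $\eta$. The constants $c,C>0$ do not depend on $a,\eta,j,\rho$ unless a subscript says so, and $o(1)$ refers to $a\to0$.

\begin{lemma}\label{exist}
The problem \eqref{GS}, \eqref{FM} has a solution $(\psi,\mu,\Lambda)$, even in $z$, with $B$ smooth, $J_\phi\ge0$ and $\Lambda=L+O(1)$. The function $\Psi(y)=\psi(1+ay_1,-ay_2)-\mu$ is negative for $|y|\ge\frac32$ and satisfies
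$$\Psi(0)=\Psi_0(0),\qquad\nb\Psi(0)=0,\qquad\|\Psi-\Psi_0\|_{C^8(|y|\le3/2)}\le CaL.$$
Moreover $|B_\pol|\le C/(a+d)$ in $\K$, and $\psi\to\psi_*$ in $C^2_{\rm loc}$ away from $\C$ as $a\to0$. The solution is a $C^1$ function of $\rho$ in a neighborhood of $\rho_j$ in $C^0(\K)$.
\end{lemma}

This is proved in Section 3. The current is supported on the \emph{ring} $T=\{\psi\ge\mu\}$ and the \emph{shell} $S=\{t_1\le\psi\le t_2\}$. We write $J_T$ for its part on $T$. By \eqref{entries},
\begin{equation}\label{stiff}
\int(\tau\cdot\nb\rho)\,(\tau\cdot\nb\ell(\psi))\ge c|\tau|^2\qquad\text{for }\tau\in\R^3.
\end{equation}

Now we rewrite the energy. Put $\sigma=\delta\rho$, $A=\mathbf A/\ep$, $Q=\nb\times A$ and $X=\xi\cdot\nb\psi$. Primes on $\xi,\sigma,A,Q,X$ label different perturbations, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. Define
$$\V_T(\xi,\xi')=\int_TJ\cdot(\xi\times Q')+\nb\cdot(\rho\xi)\,\xi'\cdot\nb M,$$
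and define $\V_S$ in the same way. Let
$$W_0(\xi)=\|Q\|^2+\V_T(\xi,\xi),\qquad W(\xi)=W_0(\xi)+\V_S(\xi,\xi).$$
Then \eqref{energy} becomes
\begin{equation}\label{split}
\E(\xi)=H(\sigma)+\ep^2W(\xi)+2\ep^2\int\sigma\,\xi\cdot\nb M.
\end{equation}

We will use two identities. Let $\varphi_t$ be diffeomorphisms with $\varphi_0=\mathrm{id}$ and initial velocity $\xi$. Let $\A_t$ and $M_t$ be the push-forwards of a vector potential of $B$, regarded as a one-form, and of $M_T(\psi)$. Then
\begin{equation}\label{second}
\V_T(\xi,\xi)=\frac{d^2}{dt^2}\Big|_{t=0}\int J_T\cdot\A_t-\rho M_t.
\end{equation}
For the flow of $\xi$ this is a direct computation. The first variation is $\int_T\xi\cdot(\rho\nb M-J\times B)$, which vanishes for every $\xi$. So \eqref{second} holds for any $\varphi_t$. Applying the first variation to a commutator shows that $\V_T$ is symmetric, and the same is true of $\V_S$.

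Secondly, if $e(\xi)$ denotes the symmetric part of $D\xi$, then
\begin{equation}\label{strain}
\nb\times(\xi\times B)-\xi\times J=2e(\xi)B-(\nb\cdot\xi)B-\nb(\xi\cdot B).
\end{equation}
So if $\xi$ is rigid or compactly supported, and $A=\xi\times B$ in all of $\R^3$, then
\begin{equation}\label{cross}
W(\xi,\xi')=\int\big(2e(\xi)B-(\nb\cdot\xi)B\big)\cdot Q'+\nb\cdot(\rho\xi)\,\xi'\cdot\nb M.
\end{equation}
Rigid motions are always given this potential.

\begin{lemma}\label{ring}
For every perturbation $\xi$ there exist $\tau\in\R^3$ and a horizontal vector $\mathbf r$ such that $\xi'=\xi-\mathbf r\times x-\tau$ satisfies
$$W_0(\xi')\ge c_a\big(\|Q'\|^2+\|\xi'\cdot\nb M\|_{L^2(T)}^2\big).$$
\end{lemma}

\begin{lemma}\label{anchor}
With the same $\mathbf r$, the perturbation $\xi''=\xi-\mathbf r\times x$ satisfies
$$W(\xi'')+\|\sigma''\|_{L^2(S)}^2\ge c_{a,\eta}\big(\|Q''\|^2+\|\xi''\cdot\nb M\|^2\big).$$
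\end{lemma}

Lemma \ref{ring} is proved in Sections 4 and 5, and Lemma \ref{anchor} in Section 6.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Insert $\rho=\varrho(V)$ and the solution of Lemma \ref{exist} into \eqref{Bern}, and prescribe the mass. This is a $C^1$ equation for the constant and for $V$, with parameters $(\ep^2,\omega^2)$. We take $V$ continuous, axisymmetric and even on a closed ball slightly larger than the star $\rho_j$.

At $\ep=\omega=0$ the linearization is Fredholm of index zero. If $\dot V$ is in its kernel, then $\sigma=\varrho'(V_j)\dot V$ satisfies $\int\sigma=0$, $\int x\sigma=0$ and $H(\sigma)=0$. So the kernel is trivial by Lemma \ref{gas}, and the implicit function theorem gives a solution. By elliptic regularity, $\rho$ is smooth in the star and tends to $\rho_j$ in $C^{10}(\K)$ as $(\ep,\omega)\to0$. Thus all the lemmas apply. The dipole moment $\frac\ep2\int rJ_\phi$ and the helicity $2\ep^2\int\psi Fr^{-2}$ are positive.

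\emph{The star is oblate.} Let $\Pi=\frac12r^2-z^2$. We claim that $\mathcal D=\int\rho\Pi$ has a positive derivative $\mathcal D_1$ with respect to $\ep^2$ at $\ep=\omega=0$. Let $w=\sum_{l\ge0}(\N\varrho'(V_j))^l\Pi$. By the proof of Lemma \ref{gas}, the series converges and $w=w_0(|x|)\Pi$ with $w_0>0$. Differentiating \eqref{Bern} and using the symmetry of $\N$, we find
$$\mathcal D_1=\int\varrho'(V_j)\,wM=\int\frac{w_0}{|V_j'|}\,|\rho_j'|\,\Pi\,\big(\eta\ell(\psi)+M_T(\psi)\big).$$
The values of $w_0$ at any two points of $\K$ are comparable, uniformly in $j$, because this is true of the radial kernel of $\N$. The same holds for $|V_j'|$, because $|x|^2|V_j'|/G$ is the enclosed mass. We divide by the value of $w_0/|V_j'|$ on $\C$.

The term with $M_T$ is then $O_a(\nu)$. On each sphere, $\Pi$ has mean zero, and both $\Pi$ and $\ell(\psi_*)$ are nondecreasing in $r$. So the mean of $\Pi\ell(\psi_*)$ is nonnegative, and it is positive for radii slightly above $R_1$, where $\rho_\infty'\neq0$. Hence the term with $\ell$ is at least $c\eta$, which proves the claim.

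We now fix $a,\eta,j$ and let the constants depend on them for the rest of this proof. For small $c_0$ and $\ep$, we have $\mathcal D\ge\frac12\mathcal D_1\ep^2$ whenever $|\omega|\le c_0\ep$.

\emph{Stability.} Let $\int\rho\xi=0$, and write $\xi=\xi_R+\xi''$ with $\xi_R=\mathbf r\times x$ as in Lemma \ref{anchor}. Then $\int\sigma''=0$ and $\int x\sigma''=\int\rho\xi''=0$. By \eqref{split} and Lemmas \ref{gas} and \ref{anchor},
\begin{equation}\label{almost}
\E(\xi'')\ge c\|\sigma''\|_*^2+c\ep^2\|Q''\|^2
\end{equation}
for small $\ep$.

The rotation has $\sigma_R=-\xi_R\cdot\nb\rho$. For any perturbation $\xi'$, equations \eqref{cross} and \eqref{Bern} give
$$W(\xi_R,\xi')=-\int\sigma_R\,\xi'\cdot\nb M,\qquad H(\sigma_R,\sigma')=-\int\sigma'\,\xi_R\cdot\nb(\tfrac12\omega^2r^2+\ep^2M).$$
Polarizing \eqref{split}, we obtain
$$\E(\xi_R,\xi')=-\tfrac12\omega^2\int\sigma'\,\xi_R\cdot\nb r^2,\qquad\E(\xi_R)=\omega^2\mathcal D|\mathbf r|^2.$$
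If $\omega=0$, then $\E(\xi)=\E(\xi'')$, and \eqref{almost} is the assertion. Otherwise
$$\E(\xi)\ge\omega^2(\mathcal D-C\omega^2)|\mathbf r|^2+\tfrac c2\|\sigma''\|_*^2+c\ep^2\|Q''\|^2.$$
For small $c_0$ the first coefficient is positive, and \eqref{coercive} follows.
\end{proof}

\section{The thin ring}

\begin{proof}[Proof of Lemma \ref{exist}]
Equation \eqref{GS} says that $\psi=\int\mathcal G\,J_\phi\,dr'dz'$. Near the diagonal, the Green's function has the classical form
$$\mathcal G=\frac{\sqrt{rr'}}{2\pi}\Big(-\tfrac12g_1(\varpi)\log\varpi+g_2(\varpi)\Big),\qquad\varpi=\frac{(r-r')^2+(z-z')^2}{rr'},$$
where $g_1,g_2$ are analytic and $g_1(0)=1$. On the disc $|y|\le2$ put $K_ag(y)=\int(\mathcal G(y,y')-\mathcal G(0,y'))g(y')\,dy'$. Define $K_0$ in the same way from the kernel $-\frac1{2\pi}\log|y-y'|$. As operators from $C^0$ to $C^1$,
\begin{equation}\label{Ka}
K_ag=K_0g+\frac{aL}{4\pi}\,y_1\int g+O(a).
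\end{equation}

First let $\eta=0$ and $\rho=1$. With $\lambda=a(\Lambda-1)$, the problem is
\begin{equation}\label{inteq}
\Psi=\Psi_0(0)+K_a\Big[f(\Psi)\,\frac{1-\lambda(2y_1+ay_1^2)}{1+ay_1}\Big].
\end{equation}
We seek $\lambda$ and $\Psi=\Psi_0+w$, where $w\in C^1$ is even in $y_2$ and $w(0)=\pa_1w(0)=0$. At $a=\lambda=0$, $w=0$, the linearization is
$$\mathcal L(w,\lambda)=w-K_0[f'(\Psi_0)w-2\lambda y_1f(\Psi_0)].$$
It is Fredholm of index zero as a map into the $C^1$ functions that are even in $y_2$ and vanish at the origin. We have $\int f(\Psi_0)=2\pi$, $\int\Phi(\Psi_0)=\frac\pi2$, and $\int K_0g\;\pa_1f(\Psi_0)=\int g\,\pa_1\Psi_0$. Therefore
\begin{equation}\label{coker}
\int\mathcal L(w,\lambda)\,\pa_1f(\Psi_0)=-\pi\lambda.
\end{equation}

Suppose $\mathcal L(w,\lambda)=0$. Then $\lambda=0$, and $w$ extends to a solution of $-\Delta w=f'(\Psi_0)w$ in $\R^2$ whose nonradial modes decay. The radial mode vanishes because $w(0)=0$. The first mode is a multiple of $\pa_1\Psi_0$, and it vanishes because $\pa_1w(0)=0$. For $m\ge2$, write the $m$th mode as $\Psi_0'(s)g(s)\cos m\theta$. Then
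$$\int_0^\infty\Psi_0'^2\big(g'^2+(m^2-1)s^{-2}g^2\big)s\,ds=0,$$
so it vanishes too. Thus $\mathcal L$ is an isomorphism.

By \eqref{Ka} and the implicit function theorem, \eqref{inteq} has a nondegenerate solution with $\|w\|_{C^1}+|\lambda|\le CaL$. It satisfies $\mathcal L(w,\lambda)=\frac12aLy_1+O(a)$. So \eqref{coker} gives $\lambda=aL+O(a)$, that is, $\Lambda=L+O(1)$. We define $\psi$ everywhere by the Green's function. Then $\mu=L+O(1)$, and the maximum principle gives $\psi<\mu$ for $|y|\ge\frac32$.

Now fix $a$. Consider the full integral equation for $(\psi,\mu,\Lambda)\in C^1(\K)\times\R^2$, with the same symmetries and the same two conditions at $y=0$. At the solution just found, the linearization of the problem with $\eta=0$, $\rho=1$ has index zero. It is injective, as we see by restricting to $|y|\le2$. The actual $\eta$ and $\rho$ change the equation by a map of $C^1$ norm $O_a(\eta+\nu)$. So the solution persists, moves by $O_a(\eta+\nu)$, and is $C^1$ in $\rho$.

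The current in $T$ tends to $2\pi$ and satisfies $0\le J_\phi\le Ca^{-2}$. This gives the convergence to $\psi_*$ and the bound on $B_\pol$. By the maximum principle, $\psi<t_1$ outside $\K$, so that \eqref{GS} holds globally. Likewise $\psi>t_2$ for $d\le\frac23d_0$. Finally, Schauder estimates for
$$\Delta\Psi-ar^{-1}\pa_1\Psi=-f(\Psi)\,[1-(\Lambda-1)(\rho r^2-1)]$$
give the bound in $C^8$, and elliptic regularity shows that $B$ is smooth.
\end{proof}

\section{The energy near the ring}

The form $W_0$ makes sense for any smooth $\xi$ on $T$ and any divergence-free $Q\in L^2(\R^3)$ that equals $\nb\times(\xi\times B)$ on $T$. It splits into a sum over the modes $e^{in\phi}$, and so do the norms in Lemma \ref{ring}. In this section we consider one mode. We put
$$k=na,\qquad\ka=e^{-\sqrt L},\qquad\delta=a\ka^{-2}.$$
Thus $aL\le\delta$, and $\delta$ times any fixed power of $L/\ka$ tends to zero.

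From now on $f$ and $\Phi$ stand for $f(\Psi_0(s))$ and $\Phi(\Psi_0(s))$, where $0\le s\le1$. Let $\beta=-\Psi_0'$ and $\Omega=\beta/s$. Then $\Omega$ is smooth, even and positive, $\beta(1)=1$, and $f=2\Omega+s\Omega'$. Also $\Phi\le Cf$, and $\Phi/f\to0$ as $s\to1$.

\subsection{Flux coordinates}

\begin{lemma}\label{coords}
There is a bi-Lipschitz map $\Theta$ of the plane, with $D\Theta=\mathrm{Id}+O(\delta)$, such that in polar coordinates $(s,\theta)$
$$\Psi\circ\Theta=\Psi_0(s),\qquad\frac{\det D\Theta}{1+a\Theta_1}=q(s)\qquad\text{for }s\le1.$$
Here $q$ is even and $\|q-1\|_{C^2}\le C\delta$. As a function of $(s,\theta)\in[-1,1]\times S^1$, the map $\Theta$ is smooth, bounded in $C^2$, and invariant under $(s,\theta)\mapsto(-s,\theta+\pi)$.
\end{lemma}

\begin{proof}
Let $e_\alpha=(\cos\alpha,\sin\alpha)$. Write $\Psi_0(0)-\Psi(te_\alpha)=t^2g(t,\alpha)$ and $\Psi_0(0)-\Psi_0(s)=s^2g_0(s)$. Then $g_0>0$ and $g=g_0+O(\delta)$ in $C^6$. Solve $t\sqrt{g(t,\alpha)}=s\sqrt{g_0(s)}$ for $t(s,\alpha)$. The weight
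$$w=\frac{t\,\pa_st}{s(1+at\cos\alpha)}$$
is $1+O(\delta)$ in $C^4$ and is invariant under $(s,\alpha)\mapsto(-s,\alpha+\pi)$. Let $q(s)$ be its mean in $\alpha$. Define $\theta$ by $\pa_\alpha\theta=w/q$, with $\theta-\alpha$ of mean zero, and set $\Theta=te_\alpha$. For $s>1$ put $\Theta(s,\theta)=s\Theta(1,\theta)$.
\end{proof}

We use the coordinates $(s,\theta,\zeta)$ given by
$$r=1+a\Theta_1,\qquad z=-a\Theta_2,\qquad\phi=a\zeta,\qquad s<\ka^{-2},$$
and regard them as cylindrical coordinates on a straight cylinder. We transform $\xi$ as a vector field. We transform $B$ and $Q$ as two-forms and divide them by $a$. This preserves the equations $\nb\cdot Q=0$ and $Q=\nb\times(\xi\times B)$. The ring becomes $\{s\le1\}$, and there $B$ becomes exactly
$$\beta e_\theta+be_\zeta,\qquad b=q\hat F,\qquad\hat F=aF=\sqrt{2\Lambda\Phi}.$$
Since $|q'|\le C\delta s$, we have, uniformly in $s$,
\begin{equation}\label{bb}
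-bb'=(1+o(1))\Lambda f\beta,\qquad b^2\le CL\Phi,\qquad|b'|\le C\sqrt L\,s.
\end{equation}

Let $u=\xi_s$, so that $X=-\beta u$ and $Q_s=B\cdot\nb u=\Omega\,\pa_\theta u+ikbu$. Put
$$\Gamma=q\,[1-(\Lambda-1)(\rho r^2-1)].$$
By Lemma \ref{coords}, $\Gamma=1+O(\delta)$ in $C^2$ as a function of $(s,\theta)$. At $s=0$ it is constant, and $\pa_s\Gamma(0,\cdot)$ has mean zero. In the rest of this section, integrals without a differential are taken over the unit disc with the measure $s\,ds\,d\theta$, unless another domain is shown.

\begin{lemma}\label{exact}
There is a quadratic form $\mathsf g=\mathrm{Id}+O(\delta)$ such that
\begin{align*}
\frac1{2\pi}\big(\|Q\|_{L^2(T)}^2+\V_T(\xi,\xi)\big)=\int\Big\{&\mathsf g(Q_s,Q_\theta)+q^{-1}|Q_\zeta+b'u-q'\hat Fu|^2\\
&+2f\Gamma\re(\bar uQ_\theta)-s\Omega^2f\,\pa_s(\Gamma/\Omega)\,|u|^2\Big\}.
\end{align*}
\end{lemma}

\begin{proof}
The metric turns $|Q|^2$ into $\mathsf g(Q_s,Q_\theta)+q^{-1}|Q_\zeta|^2$. The form $\V_T$ does not involve the metric if $J$ is regarded as a two-form and $\rho$ as a density. Let $\hat\rho=\rho r^2q$ and $\hat M=a^2M$. Primes on $\hat F$ and $\hat M$ denote derivatives in $\psi$, so that $\hat F\hat F'=\Lambda f$ and $\hat M'=-(\Lambda-1)f$. By \eqref{J}, the integrand of $\V_T$ for a real $\xi$ becomes
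$$-\hat F'\,(\xi\times B)\cdot Q+\hat M'\big[\hat\rho\,e_\zeta\cdot(\xi\times Q)-\beta u\,\nb\cdot(\hat\rho\xi)\big].$$
For $s>0$ write $\xi=ue_s-(\alpha/\beta)e_\zeta+wB$. Then $\xi\times B=(\alpha,-bu,\beta u)$, and
$$Q_\theta=\pa_\zeta\alpha-\pa_s(\beta u),\qquad sQ_\zeta=-\pa_s(sbu)-\pa_\theta\alpha.$$

We integrate over one surface $s=$ constant. The terms containing $w$ add up to a multiple of $B\cdot\nb(\hat\rho wu)$ and drop out. We may replace $\alpha Q_s$ by $-uB\cdot\nb\alpha$. We then eliminate $\pa_\zeta\alpha$ and $\pa_\theta\alpha$ by the last display. The integrand becomes
$$2(\hat F'b+\hat\rho\hat M')uQ_\theta-2\hat F'\beta uQ_\zeta-s\Omega^2\big[\hat F'\,\pa_s(b/\Omega)+\hat M'\pa_s(\hat\rho/\Omega)\big]u^2.$$
Now $\hat F'b+\hat\rho\hat M'=f\Gamma$ and $b'=q'\hat F-q\hat F'\beta$. Completing the square in $Q_\zeta$ gives the formula.
\end{proof}

\subsection{The straight cylinder}

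Define
\begin{gather*}
D=\int|Q_s|^2+|Q_\theta|^2+|Q_\zeta+b'u|^2,\qquad I=\int s^2f|u|^2,\qquad E=\int_{1<s<\ka^{-2}}|Q|^2,\\
\begin{aligned}W_c&=D+\int2f\re(\bar uQ_\theta)+sf\Omega'|u|^2\\
&=\int|Q_s|^2+|Q_\theta+fu|^2+|Q_\zeta+b'u|^2-2f\Omega|u|^2.\end{aligned}
\end{gather*}
Expand $u=\sum u_m(s)e^{im\theta}$. We consider two cases:
$$\text{(i)}\ \ |k|\ge\ka;\qquad\qquad\text{(ii)}\ \ |k|<\ka\ \text{ and }\ u_1(1)=u_{-1}(1)=0.$$
The four forms above split over $m$. In the next two proofs we therefore fix $m$ and drop the subscript and the factor $2\pi$. By conjugation we may assume that $m\ge0$. Let
$$P=m\beta+ksb,\qquad N=m^2+k^2s^2.$$
Then $Q_s=iPu/s$. The equation $\nb\cdot Q=0$ reads $mQ_\theta+ksQ_\zeta=-(Pu)'$, or equivalently
\begin{equation}\label{div}
m(Q_\theta+fu)+ks(Q_\zeta+b'u)=-Pu'-(P-2m\beta)u/s.
\end{equation}

\begin{lemma}\label{pinch}
In case \textup{(i)}, $W_c+E\ge c\ka^2I$. In case \textup{(ii)}, and always for the mode $m=0$, we have $W_c+E\ge c\int f|u|^2$.
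\end{lemma}

\begin{proof}
If $m=0$, then $Q_\zeta+b'u=-b(u'+u/s)$, and $u(0)=0$ because $Q$ is bounded. Keeping only this square and integrating by parts, we get
$$W_c\ge\int_0^1\big(sb^2|u'|^2+s^{-1}b^2|u|^2+2(-bb'-f\beta)|u|^2\big)ds\ge cL\int f|u|^2.$$
Now let $m\ge1$. We apply the Cauchy--Schwarz inequality to \eqref{div} and integrate by parts, as in \cite{N}. This gives
\begin{gather}
W_c\ge\int_0^1\Big(\frac{sP^2}N|u'|^2+g|u|^2\Big)ds-\frac{m^2|u(1)|^2}{m^2+k^2},\label{newcomb}\\
g=\frac{2k^2s^2}N(-bb'-f\beta)+\frac{P^2(N-1)}{sN}+\frac{2k^2sP(P-2m\beta)}{N^2}=:g_1+g_2+g_3.\notag
\end{gather}

\emph{Step 1: the exterior.} We test $\nb\cdot Q=0$ against a function $\chi(s)$ with $\chi(1)=1$ and $\chi(\ka^{-2})=0$. Since $Q_s(1)=imu(1)$, we obtain
$$m^2|u(1)|^2\le E\int_1^{\ka^{-2}}\big(\chi'^2+(m^2s^{-2}+k^2)\chi^2\big)s\,ds.$$
Take $\chi=(s^{-\alpha}-\ka^{2\alpha})/(1-\ka^{2\alpha})\le s^{-\alpha}$ with $1\le\alpha\le2$. The last integral is at most
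$$\frac\alpha2+\frac{m^2}{2\alpha}+k^2\int_1^{\ka^{-2}}s^{1-2\alpha}ds+C\ka^2.$$
The choice $\alpha=2$ shows that $E$ dominates the boundary term in \eqref{newcomb} if $m\ge2$ or $|k|\ge1$. For $m=1$ and $|k|\ge\ka$, the choices $\alpha=\frac32$ and $\alpha=1$ give
\begin{equation}\label{deficit}
E-\frac{|u(1)|^2}{1+k^2}\ge-\min\Big(\frac1{11(1+k^2)},\,Ck^2\sqrt L\Big)|u(1)|^2.
\end{equation}

\emph{Step 2: the potential.} Let $g_0=-k^2s^2bb'/N$. By \eqref{bb}, $g_1=(2-o(1))g_0$. We always have $g_2\ge0$ and $g_3\ge-2k^2sm^2\beta^2/N^2$. In particular $g_3\ge-C(\Lambda f)^{-1}g_0$. Hence $g\ge\frac32g_0$ outside an edge layer $\{\Lambda f\le C_1\}$. This layer is an interval of length $o(1)$ ending at $s=1$. In it, $b^2=o(1)\Lambda f=o(1)$.

At points of the layer where $P\le m\beta/2$, we have $m\beta\le2|k|sb$. Then $g_3\ge-8k^2sb^2/N=-o(1)g_0$. On the other hand, wherever $P\ge m\beta/2$,
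\begin{equation}\label{g23}
g_2+g_3\ge\frac{P^2}{sN^2}\big(N(N-1)-6k^2s^2\big).
\end{equation}
The right side is at least $cP^2/s$ if $m\ge2$. It is nonnegative in the layer if $m=1$ and $|k|\ge3$. We conclude that $g\ge\frac32g_0$ everywhere, unless $m=1$ and $|k|<3$. In that case the same bound holds outside the layer, and $g\ge\frac32g_0-Ck^2$ inside it.

\emph{Step 3: the easy modes.} Let $m\ge2$. If $m\ge C_2\sqrt L|k|$ with $C_2$ large, then $P\ge m\beta/2$ everywhere, and \eqref{g23} gives $g\ge cs$. This includes case (ii). Otherwise $Lk^2/N\ge c$, so that $g_0\ge cs^3f$. The latter bound also holds if $m=1$ and $|k|\ge3$.

If $m=1$ in case (ii), then $P\ge\beta/2$, $g\ge-C\ka^2s$ and $u(1)=0$. The assertion follows from Hardy's inequality $\int_0^1s|u|^2ds\le\int_0^1s^3|u'|^2ds$.

\emph{Step 4: the kink.} It remains to treat $m=1$ and $\ka\le|k|<3$. Let $s_*$ be the smallest number in $[\frac12,1]$ such that $|k|sb\le\beta/2$ on $[s_*,1]$. This interval contains the edge layer, and $sP^2/N\ge c$ on it. Put
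$$\mu_*=\int_{s_*}^1g_0\,ds,\qquad\mathsf u=\max_{[s_*,1]}|u|.$$
Then $\mu_*\ge ck^2b(s_*)^2\ge c\min(1,k^2L)$, and
\begin{equation}\label{sup}
\mathsf u\le\Big(\frac1{\mu_*}\int_{s_*}^1g_0|u|^2ds\Big)^{1/2}+\Big((1-s_*)\int_{s_*}^1|u'|^2ds\Big)^{1/2}.
\end{equation}
The negative terms are \eqref{deficit} and the contribution $-o(1)k^2\mathsf u^2$ of the layer.

If $k^2\le L^{-3/4}$, their total size is at most $Ck^2\sqrt L\,\mathsf u^2=o(1)\mu_*\mathsf u^2$. If $k^2\ge L^{-3/4}$, then $s_*\to1$ and $|k|b(s_*)\to\frac12$. Hence $\mu_*=(\frac18+o(1))/(1+k^2)$, and their total size is at most $(\frac8{11}+o(1))\mu_*\mathsf u^2$. In both cases $\mu_*\le C$, and \eqref{sup} bounds the negative terms by
$$\int_{s_*}^1g_0|u|^2ds+o(1)\int_{s_*}^1|u'|^2ds.$$
Therefore $W_c+E\ge\frac12\int_0^1g_0|u|^2ds\ge c\ka^2I$.
\end{proof}

The weight in $I$ degenerates both on the axis of the cylinder and at its edge. Nevertheless $Q$ is controlled everywhere.

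\begin{lemma}\label{control}
We have $D+E+I\le CL\ka^{-2}(W_c+E)$ in case \textup{(i)}, and $D+E+I\le C(W_c+E)$ in case \textup{(ii)}. Moreover
\begin{equation}\label{hardy}
\int|b'u|^2\le CL(D+I).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $D\le2W_c+C\int f|u|^2$. Together with Lemma \ref{pinch}, this settles case (ii) and the mode $m=0$. Since $s\Omega'=O(s^2)$, for the other modes it suffices to show that
$$\Big|\int f\re(\bar uQ_\theta)\Big|\le\tfrac14D+C\sqrt L\,I.$$
Away from the axis this follows from the Cauchy--Schwarz inequality. So we may replace $f$ by $f_1=\chi f$, where $\chi$ is a cutoff equal to $1$ near $0$ and supported in $s\le\frac12$.

If $|k|>m$, then $|Q_s|\ge c\sqrt L|u|$ for $s\le\frac12$, and the bound is immediate. If $|k|\le m$, we substitute
$$mQ_\theta=-(Pu)'-ks(Q_\zeta+b'u)+ksb'u.$$
The last two terms satisfy the required bound by \eqref{bb}. After an integration by parts, the first contributes
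$$\frac1{2m}\int_0^1\big(f_1'\,P/s-f_1\,(P/s)'\big)s^2|u|^2ds.$$
This is $O(\sqrt L\,I)$, because $f_1'$, $\Omega'$ and $b'/\sqrt L$ are $O(s)$.

We turn to \eqref{hardy}. By the formula for $\Phi$, there is a fixed $s_1<1$ such that $0\le bb''\le2b'^2$ on $[s_1,1)$, and such that $b/|b'|$ is as small as we please there. Let $\chi_0$ vanish for $s\le s_1$ and equal $1$ near $s=1$. Let $\chi_1$ vanish on $[0,0.8]$ and equal $1$ on $[0.9,\infty)$. For $m\ge1$ put
$$\chi=\chi_0(s)\,\chi_1\Big(\frac{|k|b}{m\Omega}\Big),\qquad\tilde b=\frac P{ks}=b+\frac{m\Omega}k,$$
where $\tilde b$ is needed only if $\chi\not\equiv0$. For $m=0$ put $\chi=\chi_0$ and $\tilde b=b$.

Where $\chi_0\ne1$ we have $b'^2\le CLs^2f$. Where $\chi_1\ne1$ we have $|u|\le C|Q_s|$. So it remains to estimate $\chi b'u$. On the support of $\chi$ we have $-\frac14b\le\tilde b\le\frac94b$ and $\tilde b'=b'+O(b)$, and hence $(\tilde bb')'\ge\frac14b'^2$. Multiplying by $|\chi u|^2$ and integrating by parts gives
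$$\int_0^1|\chi b'u|^2ds\le64\int_0^1|\tilde b\,(\chi u)'|^2ds.$$
The term containing $\chi'$ is at most $CL(D+I)$, by the bounds just stated and $b^2\le CLf$. On the support of $\chi$ we also have $N\le CLk^2$. So \eqref{div}, or the formula for $Q_\zeta$ when $m=0$, gives
$$|\tilde bu'|\le C\sqrt L\,\big(|Q_\theta+fu|+|Q_\zeta+b'u|\big)+Cb|u|.$$
This proves \eqref{hardy}.
\end{proof}

\subsection{Return to the torus}

\begin{lemma}\label{local}
In cases \textup{(i)} and \textup{(ii)},
$$W_0(\xi)\ge c_a\big(\|Q\|^2+\|\xi\cdot\nb M\|_{L^2(T)}^2\big).$$
In case \textup{(ii)} we have more precisely
\begin{equation}\label{low}
\|Q_\pol\|^2+L^{-1}\|Q\|^2+\int f|u|^2\le CW_0(\xi),
\end{equation}
where $Q_\pol$ is the part of $Q$ orthogonal to $e_\phi$.
\end{lemma}

\begin{proof}
We claim that the integral in Lemma \ref{exact} differs from $W_c$ by at most $C\delta L(|W_c|+D+I)$. We have $|q'\hat F|^2\le C\delta^2Ls^2f$, and
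$$\Gamma=\Gamma(0)+O(\delta s),\qquad\pa_s\Gamma=\pa_s\Gamma(0,\theta)+O(\delta s).$$
So the Cauchy--Schwarz inequality handles every term except
$$2(\Gamma(0)-1)\int f\re(\bar uQ_\theta)\qquad\text{and}\qquad-\int\beta f\,\pa_s\Gamma(0,\theta)\,|u|^2.$$
The first is $O(\delta)(|W_c|+D+I)$ by the definition of $W_c$. In the second, $\pa_s\Gamma(0,\theta)$ is the derivative of a periodic function of size $O(\delta)$. We integrate by parts in $\theta$ and use $\Omega\,\pa_\theta|u|^2=2\re(\bar uQ_s)$. The result is bounded by $C\delta\int sf|u||Q_s|$. This proves the claim.

For $1<s<\ka^{-2}$ the metric is Euclidean up to $O(\delta)$. By Lemma \ref{control}, all the errors are therefore $o(1)(W_c+E)$. Hence $W_0$ is at least $\pi(W_c+E)$ plus the integral of $|Q|^2$ outside the coordinate region. Finally, $\xi\cdot\nb M=(\Lambda-1)a^{-2}f\beta u$ on $T$. Both assertions now follow from Lemmas \ref{pinch} and \ref{control}.
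\end{proof}

\section{Long waves}

To complete the proof of Lemma \ref{ring}, we must treat the modes with $|n|a<\ka$ without the condition $u_{\pm1}(1)=0$. For each such $n$ and each $v\in\mathbb C^2$ we will choose a pair $(\xi^0,Q^0)$, linear in $v$. On $T$, the part of $\xi^0$ orthogonal to $e_\phi$ will be
$$(v_1e_r+v_2e_z)e^{in\phi}+o(1)|v|.$$
Its normal displacement at $s=1$ is then $a^{-1}(v_1\cos\theta-v_2\sin\theta+o(1)|v|)$. Hence every perturbation in this mode decomposes uniquely as $\xi^0+\xi'$, with $\xi'$ in case (ii). In this section $u$ denotes the normal displacement of $\xi'$, and $\int f|u|$ is still taken over the unit disc. Other integrals are over $\R^3$ unless indicated.

For $n=\pm1$ we take $\xi^0$ to be a combination of a horizontal translation and a rotation about a horizontal axis. For $n=0$ we use the vertical translation for $v_2$. These are the rigid motions subtracted in Lemma \ref{ring}. For the remaining fields $\xi^0$ we will prove that
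\begin{equation}\label{goal}
W_0(\xi^0+\xi')\ge c\big(|v|^2+W_0(\xi')\big).
\end{equation}
For fixed $a$ only finitely many $n$ are involved, so the norms of $\xi^0$ and $Q^0$ are at most $C_a|v|$. Thus \eqref{goal} and Lemma \ref{local} imply Lemma \ref{ring}. We pass to real parts and normalize $|v|=1$. Let $\chi$ be a cutoff equal to $1$ on $[0,d_0/4]$ and to $0$ beyond $d_0/2$.

\subsection{Expansion of the ring}

For $n=0$ take $\xi^0=\chi(d)e_r$ and $Q^0=\nb\times(\xi^0\times B)$. By \eqref{second}, $W_0(\xi^0)$ is the second derivative of $\int\frac12|B_t|^2-\rho M_t$ along the flow of $\xi^0$, where $B_t=\nb\times\A_t$. The flow translates the cross-section of $\{d\le d_0/5\}$, and this region contributes the energy
$$2\pi\int\Big(\frac{|\nb\psi|^2}{2(r+t)}+(r+t)\big(\tfrac12B_\phi^2-\rho(r+t,z)M_T\big)\Big)dr\,dz.$$
Its second derivative is $2\pi\int r^{-3}|\nb\psi|^2dr\,dz+O_a(\nu)$. By Amp\`ere's law on the circles of radii between $2a$ and $d_0/5$, this is at least $cL$. The rest of space contributes $O(1)$. Hence $W_0(\xi^0)\ge cL$.

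By \eqref{cross},
$$W_0(\xi^0,\xi')=\int\frac\chi r(B_\tor-B_\pol)\cdot Q'+\int_T\Big(\frac\rho r+\pa_r\rho\Big)M'X'+O(\|Q'\|_{L^2(\R^3\setminus T)}).$$
On $T$ we have $A'\cdot B=0$ and $rA'_\phi=-X'$. Since $\nb\times B_\tor=F'B_\pol$, it follows that $\int B_\tor\cdot Q'=\int FF'r^{-2}X'$. Replacing $\chi/r$ by $1$ in the toroidal term costs $O(a\sqrt L\|Q'\|)$. The large terms now cancel, because
$$FF'r^{-2}+(\rho/r+\pa_r\rho)M'=(1+o(1))\,a^{-2}f.$$
For the poloidal term, an integration by parts gives
$$\Big|\int\frac\chi rB_\pol\cdot Q'\Big|\le C\int_Ta^{-2}f|X'|+C\|B_\pol\|_{L^{6/5}(\K)}\|A'_\phi\|_{L^6}.$$
The field $A'_\phi e_\phi$ is divergence free and its curl is $Q'_\pol$. So $\|A_\phi'\|_{L^6}\le C\|Q'_\pol\|$. Also $\|B_\pol\|_{L^{6/5}(\K)}\le C$ and $\int_Ta^{-2}f|X'|\le C\int f|u|$. The proof of Lemma \ref{local} bounds $\|Q'\|^2_{L^2(\R^3\setminus T)}$ by $CW_0(\xi')$. Together with \eqref{low}, this yields
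$$|W_0(\xi^0,\xi')|\le CW_0(\xi')^{1/2}.$$
Since $L$ is large, \eqref{goal} follows.

\subsection{Bending of a wire}

By conjugation we may now assume that $n\ge2$. Put
$$Y(\phi)=\re\big[\big(v_1(e_r+\tfrac ine_\phi)+v_2e_z\big)e^{in\phi}\big],$$
so that $e_\phi\cdot Y'=0$. Let $y_0$ be the mean of $|Y'|^2$. Let $Z=-y_0e_r+Z_\phi e_\phi$, where $Z_\phi$ has mean zero and $Z_\phi'=y_0-|Y'|^2$. Then the curves
$$\gamma_t=e_r+tY+\tfrac12t^2Z$$
satisfy $|\gamma_t'|^2=1+O(t^3)$. Moreover $|Z|\le Cn^2$, and $|\pa_\phi^lZ|\le Cn^{l+1}$ for $l\ge1$.

The next lemma says that bending a circular wire without stretching it lowers its self-inductance. The use of Fourier series for mean square chords is as in \cite{A}.

\begin{lemma}\label{wire}
$$\mathcal I:=\iint\pa_t^2\Big|_{t=0}\frac{\gamma_t'(\phi_1)\cdot\gamma_t'(\phi_2)}{|\gamma_t(\phi_1)-\gamma_t(\phi_2)|}\,d\phi_1d\phi_2\le-cn^2.$$
\end{lemma}

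\begin{proof}
Write $\phi_{1,2}=\phi\pm\theta/2$ with $0<\theta<2\pi$, and let $d_l=2\sin(l\theta/2)$. Put
$$\mathsf P=|\gamma_t(\phi_1)-\gamma_t(\phi_2)|^2,\qquad\mathsf R=|\gamma_t'(\phi_1)-\gamma_t'(\phi_2)|^2.$$
Both equal $d_1^2$ at $t=0$. The quotient in the lemma is $(1-\frac12\mathsf R)\mathsf P^{-1/2}+O(t^3)$. With dots for derivatives at $t=0$, minus its second derivative is
\begin{equation}\label{four}
\frac{\ddot{\mathsf R}}{2d_1}+\frac{\cos\theta\,\ddot{\mathsf P}}{2d_1^3}-\frac{\dot{\mathsf R}\dot{\mathsf P}}{2d_1^3}-\frac{3\cos\theta\,\dot{\mathsf P}^2}{4d_1^5}.
\end{equation}

Let $Y_l$ be the Fourier coefficients of the Cartesian components of $Y$. By Parseval's identity and $|\gamma_t'|^2=1+O(t^3)$, the means in $\phi$ of $\frac12\ddot{\mathsf P}$ and $\frac12\ddot{\mathsf R}$ are
$$\sum|Y_l|^2(d_l^2-l^2d_1^2)\qquad\text{and}\qquad\sum l^2|Y_l|^2(d_l^2-d_1^2).$$
The terms with $|l|\le1$ vanish. We have $\int_0^{2\pi}d_l^2d_1^{-1}d\theta=8S_l$, where $S_l=1+\frac13+\dots+\frac1{2l-1}$. Let $T_l=\int_0^{2\pi}(l^2d_1^2-d_l^2)d_1^{-3}d\theta$. Then $T_0=T_1=0$ and $T_{l+1}-2T_l+T_{l-1}=8S_l$, so that $T_l\le4l(l-1)S_l$.

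We average \eqref{four} in $\phi$ and integrate in $\theta$, using $\cos\theta=1-\frac12d_1^2$. The first two terms give $\sum_{|l|\ge2}\mathsf e_{|l|}|Y_l|^2$, where
$$\mathsf e_l=(8l^2-4)S_l-4l^2-T_l\ge4l^2(S_l-1)\ge\tfrac43l^2.$$
The vertical part of $Y$ has frequency $n$, and the horizontal part has a component of frequency $n+1$ and amplitude at least $\frac14|v_1|$. So this sum is at least $cn^2$.

After a rotation we may assume that $v_1$ is real. Let $\alpha=\theta/2$ and $g(\alpha)=\sin\alpha\cos n\alpha-n^{-1}\cos\alpha\sin n\alpha$. A direct computation gives
$$\dot{\mathsf P}=8v_1\,g\sin\alpha\,\cos n\phi,\qquad\dot{\mathsf R}=-8v_1\,g'\cos\alpha\,\cos n\phi.$$
Since $g=O(\sin^3\alpha)$, the last two terms of \eqref{four} give $2v_1^2$ times
$$\int_0^\pi\Big(\frac{(g^2)'\cos\alpha}{\sin^2\alpha}-\frac{3g^2\cos2\alpha}{4\sin^3\alpha}\Big)d\alpha=\int_0^\pi\frac{g^2\,(1+\cos^2\alpha-\frac34\cos2\alpha)}{\sin^3\alpha}\,d\alpha\ge0.$$
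This proves the lemma.
\end{proof}

\subsection{Bending of the ring}

We extend $\gamma_t$ to a motion of space that is rigid to second order at each point of $\C$. Suppose that $\Sigma(\phi)$ is a symmetric matrix with $e_\phi\cdot\Sigma e_\phi=e_\phi\cdot Y'$. Put $w=Y'-\Sigma e_\phi$ and $\mathsf A=\Sigma+w\otimes e_\phi-e_\phi\otimes w$. Then the field
$$\chi(d)\,Y(\phi)+\chi(nd)\,\mathsf A(\phi)(x-e_r)$$
equals $Y$ on $\C$. Its derivative there is $\mathsf A$, whose symmetric part is $\Sigma$. We define $\xi^0$ in this way with $\Sigma=0$. We define $\xi^1$ in the same way from $Z$, with $\Sigma=-(D\xi^0)^TD\xi^0$. Then $\varphi_t=x+t\xi^0+\frac12t^2\xi^1$ satisfies
\begin{equation}\label{rod}
\begin{gathered}
D\varphi_t^TD\varphi_t=\mathrm{Id}+O(t^3)\ \text{ on }\C,\\
|D^l\xi^0|\le Cn^l,\qquad|D^l\xi^1|\le Cn^{l+1}\qquad(l=1,2).
\end{gathered}
\end{equation}
In particular $|e(\xi^0)|\le C\min(n^2d,n)$.

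Outside the ring we let the field relax. Let $\mathbb P$ be the orthogonal projection onto divergence-free fields. Then $Q^*=\mathbb P(\xi^0\times J_T)$ is the first variation of the field generated by the displaced current. By \eqref{strain},
$$\mathsf E:=\nb\times(\xi^0\times B)-Q^*=\mathbb P\big(2e(\xi^0)B-(\nb\cdot\xi^0)B\big).$$
Since $|B|\le C\sqrt L/(a+d)$ and $\mathbb P$ is bounded on $L^4$, we have $\|\mathsf E\|_{L^4}\le C\sqrt L\,n^{3/2}$.

On $\{d\le4a\}$ we apply the homotopy formula for the linear contraction of the cross-sections onto $\C$. It gives a potential $\tilde A$ of $\mathsf E$ with
$$\|\tilde A\|_{L^4}\le Ca\int_0^1t^{-1/2}dt\;\|\mathsf E\|_{L^4}.$$
Let $\chi_a(d)$ be a cutoff equal to $1$ for $d\le2a$ and to $0$ for $d\ge4a$. Set $Q^0=Q^*+\nb\times(\chi_a\tilde A)$. Then $Q^0=\nb\times(\xi^0\times B)$ on $T$, and H\"older's inequality gives
$$\|Q^0-Q^*\|\le C\sqrt L\,n\,(na)^{1/2}.$$
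On $T$ we have $\nb\cdot(\rho\xi^0)=O(n^2a)$. So \eqref{low} yields
\begin{equation}\label{crossn}
\begin{aligned}|W_0(\xi^0,\xi')|&=\Big|\int(Q^0-Q^*)\cdot Q'+\int_T\nb\cdot(\rho\xi^0)\,\xi'\cdot\nb M\Big|\\
&\le CL\ka^{1/2}\,n\,W_0(\xi')^{1/2}=o(1)\,n\,W_0(\xi')^{1/2}.\end{aligned}
\end{equation}

\begin{lemma}\label{bend}
$W_0(\xi^0)\ge cn^2$.
\end{lemma}

\begin{proof}
Let $J_t$ be the push-forward of the two-form $J_T$ by $\varphi_t$. The energy of the field that it generates is
$$\mathcal J(t)=\frac1{8\pi}\iint J_T(x)\cdot K_t(x,x')J_T(x')\,dx\,dx',\qquad K_t=\frac{D\varphi_t(x)^TD\varphi_t(x')}{|\varphi_t(x)-\varphi_t(x')|}.$$
In \eqref{second} take $\A_0=(-\Delta)^{-1}J$. The current in the shell is $O(\eta)$, so
$$\ddot{\mathcal J}=\|Q^*\|^2+\int\A_0\cdot\ddot J+O_a(\eta).$$
On the other hand, $\int\A_t\cdot J_t$ does not depend on $t$, and $\int\dot\A\cdot\dot J=\int Q^0\cdot Q^*$. Hence
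$$\int\ddot\A\cdot J_T=-2\int Q^0\cdot Q^*-\int\A_0\cdot\ddot J.$$
Substituting in \eqref{second}, we obtain
\begin{equation}\label{dual}
W_0(\xi^0)=\|Q^0-Q^*\|^2-\ddot{\mathcal J}-\int M_T\,\pa_t^2\big|_{t=0}\big(\rho(\varphi_t)\det D\varphi_t\big)+O_a(\eta).
\end{equation}
By \eqref{rod} and $\int|M_T|\le CL$, the last integral is $O(n^3aL)$.

It remains to replace the ring by a wire in $\ddot{\mathcal J}$. Both the numerator of $K_t$ and the ratio $|\varphi_t(x)-\varphi_t(x')|^2/|x-x'|^2$ are formed from the matrices $D\varphi_t(x_1)^TD\varphi_t(x_2)$, with $x_1,x_2$ on the segment from $x$ to $x'$. For $l=1,2$, the $l$th derivative of such a matrix at $t=0$ is bounded by $Cn^l$, has Lipschitz constant $Cn^{l+1}$, and vanishes when $x_1=x_2\in\C$. Therefore
$$|\ddot K|+|x-x'|\,|\nb\ddot K|\le Cn^3\,\frac{d(x)+|x-x'|}{|x-x'|}.$$
Let $\bar x$ be the point of $\C$ nearest to $x$. Treating $|x-x'|\le10a$ and $|x-x'|>10a$ separately, we deduce that
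$$|\ddot K(x,x')-\ddot K(\bar x,\bar x')|\le\frac{Cn^3a}{|x-x'|}\qquad\text{on }T\times T.$$
Since $|J_T|\le C\sqrt L\,a^{-2}$, we have $\iint|J_T(x)||J_T(x')||x-x'|^{-1}\le CL^2$.

The poloidal part of $rJ_T$ is a rotated gradient of $F(\psi)$, so it integrates to zero over a cross-section. Thus $\int J_T\,r\,dr\,dz=(2\pi+o(1))e_\phi$. It follows that
$$\ddot{\mathcal J}=\big(\tfrac\pi2+o(1)\big)\,\mathcal I+O(n^3aL^2).$$
Finally $n^3aL^2\le\ka L^2n^2=o(n^2)$. So the lemma follows from \eqref{dual} and Lemma \ref{wire}.
\end{proof}

Lemma \ref{bend} and \eqref{crossn} give \eqref{goal}. This completes the proof of Lemma \ref{ring}.

\section{The shell}

On $S$ the field is poloidal and its lines are closed. Let $\langle\cdot\rangle$ denote the average along a line with the weight $dl/|B|$. This is an orthogonal projection in $L^2(S)$. Let $e_\psi=\nb\psi/|\nb\psi|^2$, and define
$$\vartheta=|B|^2\,e_\psi\cdot\nb\frac\rho{|B|^2}-\frac{\rho^2M'}{|B|^2}.$$
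For the field of $\psi_*$ near $\C$, we have $|B|\sim1/d$ and $e_\psi\sim-d\,\nb d$. Since $\nb\rho$ is bounded and $M'=O(\eta)$ on $S$, the function $\vartheta$ is close to $-2\rho$ when $d_0$, $a$ and $\eta$ are small. Hence
\begin{equation}\label{theta}
-C\le\vartheta\le-1\qquad\text{on }S.
\end{equation}

\begin{lemma}\label{shell}
Every perturbation satisfies, on $S$,
\begin{gather}
B\cdot\nb X=Q\cdot\nb\psi,\qquad-\langle\sigma\rangle=\Big\langle\vartheta X-\frac{\rho\,Q\cdot B}{|B|^2}\Big\rangle,\label{line}\\
\V_S(\xi,\xi)=\eta\int_S\ell'(\psi)\Big(\vartheta X^2-\frac{2\rho X\,Q\cdot B}{|B|^2}\Big).\label{VS}
\end{gather}
\end{lemma}

\begin{proof}
The first identity is the divergence of $(\xi\times B)\times\nb\psi=XB$. Write $\xi=\xi_\perp+wB$, where $\xi_\perp$ is $Xe_\psi$ plus a multiple of $e_\phi$. The divergence of $(\xi\times B)\times B=-|B|^2\xi_\perp$ gives $\nb\cdot(|B|^2\xi_\perp)=-Q\cdot B-\rho M'X$. Therefore
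$$\nb\cdot(\rho\xi)=\vartheta X-\rho\,Q\cdot B/|B|^2+B\cdot\nb(\rho w),$$
which proves \eqref{line}. By \eqref{J},
$$J\cdot(\xi\times Q)=-\rho M'X\,Q\cdot B/|B|^2+\rho wM'\,B\cdot\nb X.$$
In $\V_S$ the terms containing $w$ add up to $\nb\cdot(\rho wM'XB)$, which integrates to zero. This proves \eqref{VS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{anchor}]
We have $\xi''=\tau+\xi'$, with $\xi'$ as in Lemma \ref{ring}. Put
$$g=\tau\cdot\nb\rho,\qquad\mathsf Z=\|Q'\|_{L^2(S)}+\|\sigma''\|_{L^2(S)},$$
so that $\sigma'=\sigma''+g$. We apply \eqref{line} to $\xi'$. The first identity and Poincar\'e's inequality along the lines give $\|X'-\langle X'\rangle\|_{L^2(S)}\le C\mathsf Z$. The second identity and \eqref{theta} then give
\begin{equation}\label{X0}
\|X'-X_0\|_{L^2(S)}\le C\mathsf Z,\qquad X_0=-\langle g\rangle/\langle\vartheta\rangle=O(|\tau|).
\end{equation}

By \eqref{cross},
$$W(\xi'')=\int g\,\tau\cdot\nb M+2\int g\,\xi'\cdot\nb M+\V_S(\xi',\xi')+W_0(\xi').$$
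On $T$ we have $|g|\le C\nu|\tau|$. So by \eqref{stiff} the first integral is at least $(c\eta-C_a\nu)|\tau|^2$. By Lemma \ref{ring}, the part of the second integral over $T$ is $O_a(\nu)|\tau|W_0(\xi')^{1/2}$. By \eqref{VS} and \eqref{X0}, the remaining terms on $S$ add up to
$$\eta\int_S\ell'\,(2gX_0+\vartheta X_0^2)=-\eta\int_S\ell'\,\frac{\langle g\rangle^2}{\langle\vartheta\rangle}\ge0,$$
plus an error $O(\eta)(|\tau|\mathsf Z+\mathsf Z^2)$. Since $\nu$ is small in terms of $a$ and $\eta$, we conclude that
$$W(\xi'')\ge c\eta|\tau|^2+\tfrac12W_0(\xi')-C\eta\mathsf Z^2.$$
Since $\eta$ is small in terms of $a$, Lemma \ref{ring} now gives
$$W(\xi'')+\|\sigma''\|_{L^2(S)}^2\ge c\eta|\tau|^2+c_a\big(\|Q'\|^2+\|\xi'\cdot\nb M\|_{L^2(T)}^2\big)+\tfrac12\|\sigma''\|_{L^2(S)}^2.$$
By \eqref{X0}, the right side also controls $\|\xi'\cdot\nb M\|_{L^2(S)}^2$. The translation contributes at most $C_a|\tau|$ to $\|Q''\|$ and to $\|\xi''\cdot\nb M\|$. This proves the lemma, and so completes the proof of Theorem \ref{main}.
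\end{proof}

\end{document}
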